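\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\newcommand{\LOB}{\textsc{$k$-LOB}}
\newcommand{\WLOB}{\textsc{W-LOB}}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Beyond Forced Leaves: Subexponential Algorithms for\\ Out-Branchings Parameterized above a Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2010 Dorn et al.\ showed that an out-branching with at least $k$ leaves can be found in time $2^{\cO(\sqrt k\log k)}n+n^{\cO(1)}$ in digraphs whose underlying graph excludes a fixed minor. Bonamy et al.\ later reduced the exponent to $\cO(\sqrt k)$, which is the best bound known.

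Both algorithms pay for every leaf, including the $f$ \emph{forced} leaves that all out-branchings share. We show that it is enough to pay for the excess $p=k-f$. On the same digraphs we solve the problem deterministically in time
\[
2^{\cO(\min\{\sqrt{p+t},\ \sqrt p\,\log p\})}+n^{\cO(1)},
\]
where $t$ is the number of vertices that are the only possible parent of some forced leaf. Since $p+t\le k$, this bound is never worse than the previous one, and both $p$ and $p+t$ can be arbitrarily small compared with $k$. The algorithm with exponent $\sqrt p\log p$ uses polynomial space and also handles nonnegative integer weights on the leaves. On general digraphs the problem is W[1]-hard parameterized by $p+t$.

Our methods combine an exchange argument on long bidirected paths with balanced separators that depend on the unknown solution but have short descriptions.
\end{abstract}

\section{Introduction}

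Many parameterized problems on graphs with an excluded minor can be solved in time $2^{\cO(\sqrt k)}n^{\cO(1)}$. For undirected graphs this is largely explained by bidimensionality~\cite{DFHT}. Dorn, Fomin, Lokshtanov, Raman and Saurabh~\cite{DFLRS} began the corresponding study for digraphs, and their main example was the following problem. An \emph{$r$-out-branching} of a digraph is a spanning tree whose arcs are directed away from the root $r$. Its \emph{leaves} are its vertices of out-degree zero.

\begin{quote}
\textsc{$k$-Leaf Out-Branching} (\LOB): Given a digraph $D$ on $n$ vertices, a root $r$ and an integer $k$, decide whether $D$ has an $r$-out-branching with at least $k$ leaves.
\end{quote}

If no root is prescribed, one tries all of them. Call a digraph \emph{$H$-minor-free} if its underlying undirected graph is. Dorn et al.\ solved \LOB{} on $H$-minor-free digraphs in time $2^{\cO(\sqrt k\log k)}n+n^{\cO(1)}$, by reducing to treewidth $\cO(\sqrt k)$ with the help of the extremal results of Daligault and Thomass\'e~\cite{DT}. Bonamy, Kowalik, Pilipczuk and Soca{\l}a~\cite{BKPS} obtained a kernel with $\cO(k)$ vertices, and with it the running time $2^{\cO(\sqrt k)}+n^{\cO(1)}$. They also observed that the exponent is optimal under the Exponential Time Hypothesis. (Refutations of this hypothesis have recently been announced, see~\cite{KPSXZ}. Nothing below depends on its status.) Subexponential algorithms for other directed problems, such as finding a path on $k$ vertices, have since come from pattern covering~\cite{FLMPPS,MPP}, a technique for solutions with few vertices.

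The parameter $k$ can be large for reasons that involve no choice at all. Call a vertex a \emph{forced leaf} if it is a leaf of every $r$-out-branching, and let $f$ be the number of forced leaves. Then $f$ leaves are guaranteed, and the question is whether
\[
p=k-f
\]
further leaves can be obtained. In the spirit of Mahajan and Raman~\cite{MR}, we take this \emph{excess} as the parameter. Call a vertex $u$ a \emph{stem} if there is a forced leaf whose parent is $u$ in every $r$-out-branching, and let $t\le f$ be the number of stems.

Forced leaves cannot simply be deleted, because each of them needs a parent that is not a leaf. Moreover, the treewidth is no longer $\cO(\sqrt p)$. Place $m$ long bidirected paths side by side, add arcs from $r$ to their ends, and give each two corresponding vertices of neighboring paths a new common out-neighbor. Every out-branching of this planar digraph has at most $f+2m$ leaves and $t=0$, yet the treewidth is at least $m$ and $f$ is as large as we like. With stems the treewidth is not bounded by any function of the excess: attach a new out-neighbor to every vertex of a directed grid.

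\medskip\noindent\textbf{Our contribution.}
We show that \LOB{} on $H$-minor-free digraphs can be solved in time
\[
2^{\cO(\min\{\sqrt{p+t},\ \sqrt p\,\log p\})}+n^{\cO(1)}.
\]
Thus the theorem of Bonamy et al.\ holds with $p+t\le k$ in place of $k$, and the theorem of Dorn et al.\ holds with $p$ in place of $k$. We are not aware of an earlier fixed-parameter algorithm for the excess, even on planar digraphs. The two bounds come from two methods.

\smallskip\noindent\textbf{Moving leaves along chains.}
We bypass all vertices whose status is already decided. The resulting digraph may be dense, but the results of~\cite{DT} still apply to it. Unless the answer is yes, they divide the undecided vertices into $\cO(p)$ single vertices and bidirected paths. We show that the leaves on such a path can be moved to one of a few representative positions. After this, all but $\cO(p+t)$ forced leaves are redundant and the algorithm of~\cite{BKPS} finishes the work (Theorem~\ref{thm:one}). Bidirected paths and neighborhood counting are also the ingredients of~\cite{BKPS}. The new point is to handle an unbounded number of forced leaves that tie different paths together.

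\smallskip\noindent\textbf{Guessing Voronoi separators.}
When there are many stems, we separate the solution instead of the input. We illustrate this on a more general problem.

\begin{quote}
\textsc{Weighted Leaf Out-Branching} (\WLOB): Given a digraph $D$, a root $r$, weights $\omega\colon V(D)\to\{0,1,2,\dots\}$ and an integer $p$, decide whether $D$ has an $r$-out-branching whose leaves weigh at least $p$ in total.
\end{quote}

Giving weight $0$ to the forced leaves and weight $1$ to all other vertices turns \LOB{} with excess $p$ into this problem. Jansen~\cite{Jansen} gave a linear kernel for its undirected version with positive weights. Here the zero weights are the difficulty. We solve \WLOB{} in time $2^{\cO(\sqrt p\log p)}+n^{\cO(1)}$ and polynomial space (Theorem~\ref{thm:two}). The algorithm guesses a balanced separator of the Voronoi diagram of the solution, an idea that we take from the work of Marx and Pilipczuk on planar graphs~\cite{MP}. Their separators are closed curves. Ours consist of breadth-first layers and tree paths, following Lipton and Tarjan~\cite{LT} and the path separators of Abraham and Gavoille~\cite{AG}.

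\smallskip
The statement one would like best is the bound $2^{\cO(\sqrt p)}+n^{\cO(1)}$. We obtain it when $t=\cO(p)$ and for all acyclic $H$-minor-free digraphs. In general we miss it by a factor $\log p$ in the exponent.

\section{Preliminaries}

Minors and connected sets of a digraph refer to its underlying graph. We may assume that $H=K_h$ with $h\ge3$. All hidden constants depend only on $h$. A \emph{sink} is a vertex of out-degree zero.

We always assume that $D$ has at least two vertices, no loops and no arcs into $r$, and that every vertex is reachable from $r$. An arc is \emph{useful} if it lies in some $r$-out-branching. Every path from $r$ extends to an $r$-out-branching, so $uv$ is useful exactly when $u$ is reachable from $r$ in $D-v$. Once all other arcs are deleted, the forced leaves are the sinks, and the stems are the in-neighbors of the sinks of in-degree one. In particular, $f$ and $t$ can be computed in polynomial time.

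For $L\subseteq V(D)\setminus\{r\}$, let $D_L$ be $D$ without the arcs whose tail is in $L$. We call $L$ \emph{feasible} if every vertex is reachable from $r$ in $D_L$. Equivalently, some $r$-out-branching has all of $L$ among its leaves. A vertex $x$ \emph{dominates} $v$ if every path from $r$ to $v$ contains $x$. Domination is the ancestor relation of a tree rooted at $r$. A \emph{cut vertex} is a vertex $x\ne r$ that dominates some other vertex, that is, one for which $\{x\}$ is not feasible.

We use three known results.

\begin{lemma}\label{lem:sparse}
Let $G$ be a $K_h$-minor-free graph.
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[(i)] $G$ has $\cO(|V(G)|)$ edges and is $\chi$-colorable for a constant $\chi=\chi(h)$ \textup{\cite{Mader}}.
\item[(ii)] $G$ has no $K_{h,h}$ minor.
\item[(iii)] For every nonempty $X\subseteq V(G)$, the vertices outside $X$ have $\cO(|X|)$ distinct neighborhoods in $X$ \textup{(\cite{Gaj}, see also \cite[Section 2]{BKPS})}.
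\end{enumerate}
\end{lemma}

A vertex is \emph{special} if it has in-degree at least three, or has an in-neighbor that is not an out-neighbor. The next lemma combines the bounds of Daligault and Thomass\'e for these two kinds of vertices, which have ratios $1/6$ and $1/24$.

\begin{lemma}[\cite{DT}]\label{lem:DT}
Suppose that a digraph with root $r$ has no cut vertex, that $r$ has at least two out-neighbors, and that all of them have in-degree one. If there are $s$ special vertices, then some $r$-out-branching has at least $s/30$ leaves.
\end{lemma}

\begin{lemma}[\cite{BKPS}]\label{lem:BKPS}
On $H$-minor-free digraphs, \LOB{} can be solved in time $2^{\cO(\sqrt k)}+n^{\cO(1)}$.
\end{lemma}

\section{Method I -- Moving Leaves along Chains}\label{sec:one}

We develop the structure for an $H$-minor-free instance $(D,r,\omega,p)$ of \WLOB, since both methods need it. The root and the cut vertices are never leaves, so we set their weights to zero. Let $W$ be the set of vertices that still have positive weight. We call them \emph{candidates}, and we call the vertices outside $W\cup\{r\}$ \emph{free}. A \emph{solution} is a feasible set $L\subseteq W$ with $\omega(L)\ge p$. We assume that $p\ge 2$ and $|W|\ge2$, as the problem is trivial otherwise.

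A \emph{free path} is a directed path whose internal vertices are free. Define a digraph $D^*$ on $W\cup\{r\}$ as follows. Put in an arc $xy$ whenever $x\neq y$ and $D$ has a free path from $x$ to $y$. Then, for every out-neighbor $y$ of $r$, delete all arcs into $y$ except $ry$.

A \emph{source} is a strong component of the subdigraph induced by the free vertices that receives no arc from other free vertices. (Such components play a similar role for directed Steiner trees in~\cite{JLRSS}.) The in-neighbors of a source form a nonempty subset of $W\cup\{r\}$. If this set avoids $r$, we call it \emph{forbidden}. For each forbidden set we fix one source that gives rise to it.

\begin{lemma}\label{lem:feasible}
A set $L\subseteq W$ is feasible if and only if
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[(a)] every vertex of $D^*$ is reachable from $r$ in $D^*_L$, and
\item[(b)] $L$ contains no forbidden set.
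\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be feasible. Cutting the paths of $D_L$ at the candidates gives (a), since a deleted arc $xy$ can be avoided by using $ry$. Every source must be entered, which gives (b). Conversely, by (a) all candidates are reachable in $D_L$, and then by (b) so are all sources. Every free vertex is reachable from a source through free vertices.
\end{proof}

Every single candidate is feasible. Hence $D^*$ has no cut vertex and satisfies the assumptions of Lemma~\ref{lem:DT}, and every forbidden set has at least two vertices. From now on, ``special'' refers to $D^*$.

A non-special candidate is not an out-neighbor of $r$ in $D^*$. As there is no cut vertex, it has exactly two in-neighbors, and both are also its out-neighbors. A cycle of length at least three on such vertices would be unreachable. So the non-special candidates induce a disjoint union of bidirected paths. For each such path $w_1\dots w_m$ there are special vertices $w_0,w_{m+1}$ with
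\[
N^-_{D^*}(w_i)=\{w_{i-1},w_{i+1}\}\qquad(1\le i\le m),
\]
and every arc of $D^*$ that leaves the path ends in a special vertex. If $m\ge3$, we call the path a \emph{chain} and $w_2,\dots,w_{m-1}$ its \emph{inner} vertices. A \emph{block} is a chain, or a single vertex of $D^*$ that is in no chain.

\begin{lemma}\label{lem:blocks}
If there are at least $93\chi p$ blocks, then there is a solution.
\end{lemma}
\begin{proof}
Let $T$ be an $r$-out-branching of $D^*$ with the maximum number $\ell$ of leaves. There are at most $30\ell$ special vertices by Lemma~\ref{lem:DT}. If one of the bidirected paths contains no parent of a special vertex, then its deepest vertex in $T$ is a leaf. So there are at most $31\ell$ such paths, and at most $1+30\ell+62\ell\le93\ell$ blocks. Hence $\ell\ge\chi p$.

Choose two vertices in every forbidden set and join them by an edge. Contracting the sources shows that this graph on $W$ is a minor of $D$, so it is $\chi$-colorable. Some $p$ leaves of $T$ have the same color, and they satisfy (a) and (b).
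\end{proof}

We may therefore assume that there are $\cO(p)$ blocks. The digraph $D^*$ need not be sparse, so we represent the blocks inside $D$. The \emph{body} $\widehat C$ of a chain $C$ consists of $C$ and all free vertices from which a free path leads to an inner vertex of $C$. A one-vertex block is its own body. A forbidden set is \emph{external} if it meets at least two blocks.

\begin{lemma}\label{lem:body}
If a free path leads from $x\in W\cup\{r\}$ to a free vertex of $\widehat C$, then $x\in C$ and the path lies in $\widehat C$. The bodies are connected and pairwise disjoint, and they avoid the sources of all external forbidden sets.
\end{lemma}
\begin{proof}
The path continues through free vertices to an inner vertex $w_i$, so its free vertices are in $\widehat C$. No arc into $w_i$ was deleted from $D^*$, and therefore $x\in\{w_{i-1},w_i,w_{i+1}\}\subseteq C$. Every free vertex is the end of a free path from $W\cup\{r\}$, so it is in at most one body. If a source meets $\widehat C$, then all its in-neighbors are in $C$. Finally, $\widehat C$ is connected because one of any two consecutive vertices of $C$ is inner.
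\end{proof}

A vertex of a chain $C$ is \emph{critical} if, for some special vertex $s$, it is the first or the last vertex of $C$ with an arc to $s$ in $D^*$. Let $\mu$ be the number of critical vertices on all chains together. Clearly $\mu=\cO(p^2)$. The following is the main combinatorial lemma of this section. We prove it in Section~\ref{sec:shrink}.

\begin{lemma}\label{lem:shrink}
In polynomial time we can find a set $W'\subseteq W$ of size $\cO(p+\mu)$ such that $W\setminus W'$ consists of inner vertices of chains and, if there is a solution, then there is one contained in $W'$.
\end{lemma}

\begin{theorem}\label{thm:one}
On $H$-minor-free digraphs with $f$ forced leaves and $t$ stems, \LOB{} can be solved in time $2^{\cO(\sqrt{p+t})}+n^{\cO(1)}$, where $p=k-f\ge 0$.
\end{theorem}
\begin{proof}
Delete the arcs that are not useful. Give weight $0$ to the sinks, the cut vertices and $r$, and weight $1$ to all other vertices. We have to decide whether there is a solution. The free vertices are exactly the sinks and the cut vertices. We first bound $\mu$.

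\begin{claim}\label{cl:dom}
Every cut vertex dominates a candidate or a stem (possibly itself).
\end{claim}
\begin{proof}
Suppose that the cut vertex $z$ dominates no candidate. Let $x$ be a cut vertex dominated by $z$ that dominates no other cut vertex. All other vertices dominated by $x$ are then sinks; let $v$ be one of them. Every in-neighbor of $v$ is dominated by $x$ and is not a sink, so it equals $x$. Hence $x$ is a stem.
\end{proof}

\begin{claim}\label{cl:mu}
$\mu=\cO(p+t)$.
\end{claim}
\begin{proof}
Let $Z$ be the set of cut vertices that lie in no body and have an in-neighbor in the body of a chain. Domination arranges $Z$ into a rooted forest. Call a vertex a \emph{token} if it is a stem or a candidate that is not inner. There are $\cO(p+t)$ tokens. We show that every $z\in Z$ with at most one child in the forest is the lowest vertex of $Z$ that dominates some token. This gives $|Z|=\cO(p+t)$, since a forest has no more branching vertices than leaves.

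Suppose that $z$ dominates a vertex $u$ of some body, and let $P$ be a path from $r$ to $u$. All vertices of $P$ after $z$ are dominated by $z$. Since $z$ is free and lies in no body, there is a candidate among them, and the first such candidate is not inner. So $P$ contains a token dominated by $z$.

If $z$ has no child, this observation and Claim~\ref{cl:dom} provide the token. If $z$ has exactly one child $z'$, take an arc $uz'$ with $u$ in a body. Then $z$ dominates $u$. As the arc is useful, we can choose $P$ to avoid $z'$. The token on $P$ is then dominated by $z$ and not by $z'$, as required.

Now consider the pairs $(C,z)$ in which $C$ is a chain, $z$ is special or in $Z$, and $D$ has an arc from $\widehat C$ to $z$. Contracting the bodies and applying Lemma~\ref{lem:sparse}(i) shows that there are $\cO(p+t)$ such pairs. Let $w$ be the first vertex of $C$ with an arc to a special vertex $s$ in $D^*$. Let $z$ be the first vertex outside $\widehat C$ on a free path from $w$ to $s$. By Lemma~\ref{lem:body}, $(C,z)$ is one of the pairs. Every vertex of $C$ with a free path to $z$ has an arc to $s$ in $D^*$, so $w$ is the first vertex of $C$ with a free path to $z$. The same holds with ``last'' in place of ``first''. Thus each pair accounts for at most two critical vertices.
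\end{proof}

Lemma~\ref{lem:shrink} now gives a set $W'$ of size $\cO(p+t)$. We construct a digraph $D_1$ from $D$ in two steps.

First we delete most sinks. For every stem we keep one sink that has it as its only in-neighbor. Among the sinks with all in-neighbors in $W'$, we keep one for each in-neighborhood. All other sinks are deleted. By Lemma~\ref{lem:sparse}(iii) we keep $\cO(p+t)$ sinks.

Second, we contract every strong component of $D-(W'\cup\{r\})$ that meets $W\setminus W'$ to a single vertex, and give this vertex a new sink as an out-neighbor. The set $W\setminus W'$ splits into at most $|W'|$ runs of consecutive chain vertices, and each run lies in one strong component. So we add at most $|W'|$ sinks.

Let $f_1=\cO(p+t)$ be the number of kept and new sinks. The digraph $D_1$ is $K_h$-minor-free, and neither step changes which subsets of $W'$ are feasible. Apart from $r$, the vertices of $W'$ and these $f_1$ sinks, every vertex of $D_1$ is a cut vertex. For the contracted vertices this is clear. Each of the others is a cut vertex of $D$, so by Claim~\ref{cl:dom} it dominates a candidate or a kept sink. Contracting strongly connected sets that avoid it does not change this.

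Consequently there is a solution if and only if $D_1$ has an $r$-out-branching with at least $f_1+p=\cO(p+t)$ leaves. We decide this by Lemma~\ref{lem:BKPS}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shrink}}\label{sec:shrink}

A \emph{gap} is a set of one or two consecutive vertices of a chain. A set $L$ that satisfies (a) meets each chain in a gap or not at all, since a chain vertex lying between two vertices of $L$ is unreachable. Call a forbidden set \emph{relevant} if it also meets each chain in a gap or not at all. Only relevant forbidden sets can be contained in a set that satisfies (a).

\medskip\noindent\textbf{Segments.}
On every chain, mark the two end vertices, the critical vertices, and the vertices of all relevant forbidden sets that meet at least $h$ blocks. To count the last kind, contract the bodies and the sources of the external forbidden sets. By Lemma~\ref{lem:sparse}(ii) and (iii), only $\cO(p)$ forbidden sets meet at least $h$ blocks. By Lemma~\ref{lem:sparse}(i), they have $\cO(p)$ incidences with blocks, and each incidence marks at most two vertices. So $\cO(p+\mu)$ vertices are marked.

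A \emph{segment} is a maximal run of unmarked vertices on a chain. A \emph{piece} is a segment, or a single candidate that is in no segment. There are $\cO(p+\mu)$ pieces.

\begin{claim}\label{cl:move}
Let $g$ and $g'$ be gaps inside the same segment of a chain $C$. If $L$ satisfies (a) and $L\cap C=g$, then $(L\setminus g)\cup g'$ satisfies (a).
\end{claim}
\begin{proof}
The chain is entered only by the arcs $w_0w_1$ and $w_{m+1}w_m$, and is left only towards special vertices. In $D^*_L$, a special vertex can be reached from $w_1$ through $C$ exactly when it has an in-neighbor on $C$ before $g$. Its first in-neighbor on $C$ is marked, so this condition is the same for $g$ and $g'$. The same is true for $w_m$. Hence all vertices outside $C$ remain reachable. Since $g$ lies strictly between $w_1$ and $w_m$ and both are reachable in $D^*_L$, neither $w_0$ nor $w_{m+1}$ is in $L$. So all of $C$ remains reachable as well.
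\end{proof}

For consecutive vertices $w_i,w_{i+1}$ of a segment, fix a free path from $w_i$ to $w_{i+1}$ and call it their \emph{link}. It lies in the body of the chain. Two links that start at $w_i$ and $w_j$ with $i<j$ share no internal vertex, since $w_iw_{j+1}$ is not an arc of $D^*$. So the pieces together with their links are disjoint connected sets, and they avoid the sources of the external forbidden sets.

\medskip\noindent\textbf{Groups.}
Let $g$ be a subset of a chain $C$. A candidate outside $C$ \emph{sees} $g$ if it belongs to a relevant forbidden set that meets $g$. The \emph{trace} of $g$ is the set of pieces that contain a vertex seeing $g$. For a segment $I$, let $d(I)$ be the size of its trace.

Contract the pieces with their links, and contract the sources of the external forbidden sets. By Lemma~\ref{lem:sparse}(iii), the sets of pieces met by external forbidden sets take only $\cO(p+\mu)$ values. A relevant forbidden set that meets a segment meets fewer than $h$ blocks, and so fewer than $2h$ pieces. Therefore
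\begin{equation}\label{eq:deg}
\sum_I\big(1+d(I)\big)=\cO(p+\mu).
\end{equation}

Divide the gaps inside a segment $I$ into six \emph{classes}, according to their size and the index of their first vertex modulo $3$. A relevant forbidden set meets at most one gap of a class. For a gap $g$, let $\widehat g$ consist of $g$, its link if $|g|=2$, and the sources of the relevant external forbidden sets that meet $g$. Within one class the sets $\widehat g$ are connected and pairwise disjoint. They avoid the pieces and links outside the chain, and $\widehat g$ is adjacent to every vertex that sees $g$.

Divide each class into \emph{groups} of gaps with equal traces. Contract the sets $\widehat g$ of one class and the pieces in the trace of $I$. Lemma~\ref{lem:sparse}(iii) shows that the class has $\cO(1+d(I))$ groups. By~\eqref{eq:deg} there are $\cO(p+\mu)$ groups in all.

\medskip\noindent\textbf{Discarding gaps.}
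We discard gaps one at a time and maintain the following invariant: if there is a solution, then there is one whose intersection with each chain is empty or an undiscarded gap. Put $\lambda=2^{2^h}$ and $\theta=4h\lambda$.

\begin{claim}\label{cl:discard}
If a group has at least $\theta^{h+1}$ undiscarded gaps, then in polynomial time we can find one that may be discarded.
\end{claim}
\begin{proof}
Let $C$ be the chain of the group. By Lemma~\ref{lem:sparse}(ii), the common trace has fewer than $h$ pieces. A solution has at most two vertices in each piece, so fewer than $2h$ of its vertices see a gap of the group.

Let $\cG$ be the set of undiscarded gaps of the group, and let $Q=\emptyset$. While some candidate outside $Q$ sees at least $|\cG|/\theta$ gaps of $\cG$, add it to $Q$ and restrict $\cG$ to the gaps that it sees. After $h$ rounds we would still have $|\cG|\ge\theta\ge h$, and $Q$ and the sets $\widehat g$ would form a $K_{h,h}$ minor. So the process stops with $|Q|<h$ and $|\cG|\ge\theta^2$.

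The \emph{profile} of $g\in\cG$ is the family of all $Q'\subseteq Q$ such that $Q'\cup g$ contains a forbidden set. There are at most $\lambda$ profiles, so some set $\cG'\subseteq\cG$ of at least $|\cG|/\lambda\ge4$ gaps has a common profile. We discard a gap $g\in\cG'$ of minimum weight.

Suppose that the solution $L$ provided by the invariant has $L\cap C=g$. The vertices of $L\setminus Q$ together see fewer than $2h|\cG|/\theta\le|\cG'|/2$ gaps of $\cG$. Hence some $g'\in\cG'\setminus\{g\}$ is seen by none of them. The set $L'=(L\setminus g)\cup g'$ weighs at least as much as $L$, and satisfies (a) by Claim~\ref{cl:move}.

Assume that $L'$ contains a forbidden set. This set is relevant and meets $g'$. Its vertices outside $g'$ see $g'$, so they lie in $Q\cap L$. As $g$ and $g'$ have the same profile, $(Q\cap L)\cup g\subseteq L$ contains a forbidden set too, a contradiction. So $L'$ is a solution and the invariant is preserved.
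\end{proof}

Apply Claim~\ref{cl:discard} as long as possible. Then $\cO(p+\mu)$ gaps remain inside segments. Every other gap contains a marked vertex, so there are $\cO(p+\mu)$ of those as well. Let $W'$ consist of the vertices of all undiscarded gaps and all candidates outside chains. It contains the end vertices of every chain, and the lemma follows from the invariant. \qed

\section{Method II -- Guessing Voronoi Separators}

In this section we remove the dependence on $t$. We describe a solution by $\cO(p)$ disjoint connected sets, taken from a known family of polynomial size. We do not know which sets the solution uses, but the next lemma lets us split them evenly after few guesses. It is proved in Section~\ref{sec:sep}.

\begin{lemma}\label{lem:sep}
There is a constant $c=c(h)$ with the following property. Let $G$ be a $K_h$-minor-free graph, let $\cD$ be a family of nonempty connected vertex sets, called \emph{objects}, let $q\ge1$, and put $M=|V(G)|+|\cD|+q$. In time $M^{\cO(\sqrt q)}$ and space $M^{\cO(1)}$ we can list partitions of $V(G)$ such that the following holds. For every family $\cF$ of at most $q$ pairwise disjoint objects and every $\cY\subseteq\cF$, there are a listed partition and a family $\cX\subseteq\cF$ with $|\cX|\le c\sqrt q$ for which
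\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item every component of $G[\bigcup(\cF\setminus\cX)]$ lies inside one part, and
\item every part contains at most $|\cY|/2$ members of $\cY\setminus\cX$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:two}
On $H$-minor-free digraphs, \WLOB{} can be solved deterministically in time $2^{\cO(\sqrt p\log p)}+n^{\cO(1)}$ and polynomial space. In particular, this holds for \LOB{} with $p=k-f$.
\end{theorem}
\begin{proof}
Apply Lemmata~\ref{lem:blocks} and~\ref{lem:shrink}, and set the weights outside $W'$ to zero. All notions of Section~\ref{sec:one} now refer to the new instance, which has $N=|W|=\cO(p^2)$ candidates. Contract every strong component of the subdigraph induced by the free vertices. This changes neither $D^*$ nor the forbidden sets. The free vertices now induce an acyclic digraph, and every source is a single vertex. By Lemma~\ref{lem:sparse}(iii) there are $\cO(N)$ forbidden sets. By Lemma~\ref{lem:blocks} we may again assume that there are $\cO(p)$ blocks.

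\medskip\noindent\textbf{Nodes, states and pointers.}
The \emph{type} of an external forbidden set is the set of blocks that it meets. By Lemmata~\ref{lem:body} and~\ref{lem:sparse}(iii) there are $\cO(p)$ types. For each type $\tau$ let $v_\tau$ be the source of one forbidden set of that type, and call $\{v_\tau\}$ the \emph{body} of $\tau$. A \emph{node} is a block or a type. The bodies of the nodes are pairwise disjoint.

A \emph{state} of a block $B\ne\{r\}$ consists of a set $L_B\subseteq B$ of \emph{chosen} vertices that contains no forbidden set, and, for every $y\in B$, a parent $\pi(y)\in N^-_{D^*}(y)$ and a depth $\delta(y)\in\{1,\dots,N\}$. The block $\{r\}$ has one state, in which $\delta(r)=0$ and $r$ is not chosen. Each $y\ne r$ has the requirement
\begin{equation}\label{eq:req}
\pi(y)\text{ is not chosen}\quad\text{and}\quad\delta(y)=\delta(\pi(y))+1 .
\end{equation}
If $\pi(y)\in B$, then~\eqref{eq:req} is part of the definition of a state. Otherwise $B$ has a \emph{pointer} to the block of $\pi(y)$, and this pointer is \emph{satisfied} if~\eqref{eq:req} holds. A block has at most two pointers.

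In a state of a chain, two vertices cannot be parents of each other. So for some $j$ the vertices $w_1,\dots,w_j$ have their predecessors as parents, and the others have their successors. Then $L_B\subseteq\{w_j,w_{j+1}\}$, and all depths are determined by $\delta(w_1)$ and $\delta(w_m)$. Hence every block has $N^{\cO(1)}$ states, and they are easy to list.

A \emph{state} of a type $\tau$ selects at most $h$ blocks $B\in\tau$ and predicts a set $L_B$ of size at most two for each of them. It must do so in such a way that every forbidden set of type $\tau$ meets one of the sets $B\setminus L_B$. The type has a pointer to each selected block, which is satisfied if the prediction is correct. Again there are $N^{\cO(1)}$ states.

If states are assigned to all nodes and all pointers are satisfied, then the set of chosen vertices is feasible by Lemma~\ref{lem:feasible}.

Conversely, let $L^*$ be a feasible subset of $W$ of maximum weight. We define an assignment $\sigma^*$ that chooses $L^*$ and satisfies all pointers. Let $\delta$ be the distance from $r$ in $D^*_{L^*}$. Order the vertices of $D^*$ by increasing $\delta$, breaking ties arbitrarily, and let $\pi(y)$ be the \emph{earliest} in-neighbor of $y$ outside $L^*$. A type with fewer than $h$ blocks selects all of them. Any other type belongs to fewer than $h$ forbidden sets, by Lemma~\ref{lem:sparse}(ii). For each of these sets it selects the block of a member that is not in $L^*$.

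\medskip\noindent\textbf{A small host graph.}
Give the arcs of $D$ distinct powers of two as lengths. For every arc $xy$ of $D^*$, let $P_{xy}$ be the unique shortest free path from $x$ to $y$. We call these paths \emph{canonical}. Since the free vertices induce an acyclic digraph, the common internal vertices of two canonical paths form a common subpath. If the two paths start at the same vertex, this subpath is an initial part of both interiors.

\begin{claim}\label{cl:disj}
Let $x=\pi(y)$ and $x'=\pi(y')$ in $\sigma^*$. If $x\ne x'$, then $P_{xy}$ and $P_{x'y'}$ have no common internal vertex.
\end{claim}
\begin{proof}
Say that $x$ is earlier than $x'$. Then $x\ne y'$, and $ry'$ is not an arc of $D^*$ because $x'\ne r$. A common internal vertex would give a free path from $x$ to $y'$, and hence an arc $xy'$ of $D^*$. This contradicts the choice of $\pi(y')$.
\end{proof}

Take the union of all canonical paths and all arcs into the vertices $v_\tau$. Suppress every free vertex of this digraph that has in-degree and out-degree one and is not a vertex $v_\tau$. Let $G$ be the underlying graph of the result, which is a minor of $D$. Every remaining free vertex is a vertex $v_\tau$ or an end of the common subpath of two canonical paths. So $G$ has $\cO(N^4)$ vertices. (This is the usual count for distance-preserving minors~\cite{KNZ}.)

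From now on we restrict bodies and canonical paths to $V(G)$. The body of a chain $C$ is still connected. Indeed, the canonical paths into its inner vertices connect $C$, and by Lemma~\ref{lem:body} every other vertex of the body is joined to $C$ by an initial part of a canonical path inside the body. Let $\cD$ consist of the bodies of the nodes and the vertex sets of all subpaths of canonical paths. Then $|V(G)|+|\cD|=p^{\cO(1)}$.

Let $Y$ be a nonempty set of nodes and let $q=3|Y|$. A \emph{split} of $Y$ consists of a partition listed by Lemma~\ref{lem:sep} for $(G,\cD,q)$ and a set $S\subseteq Y$ with $|S|\le2c\sqrt q$. We require that the body of each node of $Y\setminus S$ lies inside one part, and that no part contains more than $|Y|/2$ of these bodies. The parts then divide $Y\setminus S$ into \emph{sides}.

\begin{claim}\label{cl:split}
Every nonempty set $Y$ of nodes has a split in which no pointer of $\sigma^*$ joins two different sides.
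\end{claim}
\begin{proof}
Each pointer of $\sigma^*$ between two blocks of $Y$ corresponds to a path $P_{xy}$ with $x=\pi(y)$. Call these paths \emph{active}. There are at most $2|Y|$ of them. Let $\cY$ be the family of bodies of the nodes in $Y$. Start with $\cF=\cY$. For each active path in turn, add to $\cF$ the set of its vertices that are not yet covered, if this set is nonempty.

Each added set is an object. To see this, note that the ends of $P_{xy}$ are covered, and that the covered internal vertices are of three kinds. Those in the body of a block lie in the body containing $x$ and form an initial part of the interior, by Lemma~\ref{lem:body}. A vertex $v_\tau$ is a source, so it can only be the first internal vertex. An earlier active path that meets the interior also starts at $x$, by Claim~\ref{cl:disj}, so it covers an initial part. Hence the uncovered vertices form a subpath.

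Thus $\cF$ consists of at most $3|Y|$ disjoint objects. Take the partition and the family $\cX$ given by Lemma~\ref{lem:sep}. Put into $S$ every node whose body is in $\cX$. Also, whenever an active path $P_{xy}$ has an internal vertex in a member of $\cX$, put the block of $x$ into $S$. By Lemma~\ref{lem:body} and Claim~\ref{cl:disj}, that member determines this block. So $|S|\le2|\cX|$, and we have a split.

Consider a pointer between two nodes of $Y\setminus S$. If it starts at a type, the two bodies are adjacent in $G$. Otherwise they are joined by an active path that avoids $\bigcup\cX$. In both cases the two bodies lie in one component of $G[\bigcup(\cF\setminus\cX)]$, and so in one part.
\end{proof}

\noindent\textbf{The recursion.}
Let $Y$ and $Z$ be disjoint sets of nodes, and let $\sigma$ assign states to $Z$. An \emph{extension} of $\sigma$ to $Y$ is an assignment of states to $Y$ such that all pointers from $Y$ end in $Y\cup Z$, and all pointers from $Y$ and all pointers from $Z$ to $Y$ are satisfied. Its weight is the total weight of the vertices chosen in the blocks of $Y$.

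The procedure $\Solve(Y,\sigma)$ returns $0$ if $Y=\emptyset$. Otherwise it tries every split of $Y$, with set $S$ and sides $Y_1,Y_2,\dots$. For each split it tries every assignment $\sigma'$ to $S$ such that all pointers from $S$ end in $Y\cup Z$, and all pointers within $S$ or between $S$ and $Z$ are satisfied. It returns the maximum of
\[
(\text{weight chosen by }\sigma')+\sum_i\Solve(Y_i,\sigma\cup\sigma')
\]
over all these choices, or $-\infty$ if there is none.

The union of $\sigma'$ with extensions of $\sigma\cup\sigma'$ to the sides is an extension of $\sigma$ to $Y$. So, by induction, every finite value returned is the weight of an extension. On the other hand, suppose that $\sigma$ agrees with $\sigma^*$ and that all pointers of $\sigma^*$ from $Y$ end in $Y\cup Z$. For the split of Claim~\ref{cl:split} and the restriction $\sigma'$ of $\sigma^*$ to $S$, the same is true in each recursive call. By induction, the value returned is at least the weight chosen by $\sigma^*$ in $Y$. Hence the call with all nodes and the empty assignment returns $\omega(L^*)$.

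A call with $|Y|=y$ makes $p^{\cO(\sqrt y)}$ steps and recursive calls, each on at most $y/2$ nodes. Initially $y=\cO(p)$, and the exponents form a geometric series. The total time is therefore $p^{\cO(\sqrt p)}$, after polynomial preprocessing. The recursion has depth $\cO(\log p)$ and generates its choices one at a time, so the space is polynomial.
\end{proof}

Theorem~\ref{thm:two} also holds when no root is prescribed and $f$ counts the vertices that are leaves of all out-branchings. Such a vertex is a forced leaf for every root, and the factor $n$ for trying all roots is absorbed by the inequality $an\le a^2+n^2$.

\subsection{Proof of Lemma~\ref{lem:sep}}\label{sec:sep}

We need a variant of the path separators of~\cite{AG} in which the paths come from a prescribed tree.

\begin{lemma}$[\star]$\footnote{The proof of the statement marked with $[\star]$ is in the appendix.}\label{lem:paths}
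Let $G$ be a $K_h$-minor-free graph with nonnegative vertex weights. Call a vertex set \emph{light} if it carries at most half of the total weight. There is a set $A$ of $\cO(1)$ vertices such that every tree $T\subseteq G-A$ contains $\cO(1)$ paths whose removal from $G[V(T)]$ leaves only light components.
\end{lemma}

Fix $\cF$ and $\cY$. We construct a suitable partition and show that it can be computed in polynomial time from a description consisting of $\cO(\sqrt q)$ vertices, objects and bits. The algorithm then simply goes through all descriptions and ignores those that do not define a partition. In particular, it never has to compute the set $A$.

Put weight $1$ on one vertex of each member of $\cY$ and weight $0$ elsewhere. Let $A$ be given by Lemma~\ref{lem:paths}, let $\cX_0$ be the family of the $\cO(1)$ members of $\cF$ that meet $A$, and put $A'=A\cup\bigcup\cX_0$. If all components of $G-A'$ are light, we take these components and $A'$ as the parts, with $\cX=\cX_0$. Otherwise let $K$ be the unique component that is not light, and let $\cF_K$ be the family of members of $\cF$ inside it.

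\medskip\noindent\textbf{Cells and layers.}
Fix a linear order of $\cD$. For a nonempty family $\mathcal Z\subseteq\cF_K$, assign every vertex of $K$ to the nearest member of $\mathcal Z$, measuring distances in $K$ and breaking ties by this order. The vertices assigned to $O$ form the \emph{$\mathcal Z$-cell} of $O$, and it contains $O$. If $v$ is in this cell, then so is every shortest path from $v$ to $O$: an object preferred to $O$ at a vertex of the path would also be preferred at $v$. The $\cF_K$-cells are simply called \emph{cells}.

Contract every cell to a vertex, and run a breadth-first search from an arbitrary cell. This divides $\cF_K$ into layers $\cL_0,\cL_1,\dots$, and we put $\cL_i=\emptyset$ for all other integers $i$. Let $U_i$ be the union of the cells in the layers up to $\cL_i$. The next claim shows that two layers suffice to describe $U_i$. It is a graph version of the Voronoi condensation of nearest-neighbor rules~\cite{TBP}.

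\begin{claim}\label{cl:layers}
If $\cL_i$ or $\cL_{i+1}$ is empty, then $U_i$ is $\emptyset$ or $V(K)$. Otherwise $U_i$ is the union of the $\mathcal Z$-cells of the members of $\cL_i$, where $\mathcal Z=\cL_i\cup\cL_{i+1}$.
\end{claim}
\begin{proof}
The first statement is clear. Suppose that $v\in U_i$ lies in the $\mathcal Z$-cell of some $O\in\cL_{i+1}$. A shortest path from $v$ to $O$ stays in this $\mathcal Z$-cell. It also leaves $U_i$, so it meets the cell of some $O'\in\cL_i$. But the cell of $O'$ is contained in the $\mathcal Z$-cell of $O'$, a contradiction. In the same way, a vertex outside $U_i$ cannot lie in the $\mathcal Z$-cell of a member of $\cL_i$.
\end{proof}

Let $m$ be the least index for which $U_m$ is not light, and let $s=\lceil\sqrt q\,\rceil$. By averaging, there are $a\in\{m-s,\dots,m-1\}$ and $b\in\{m,\dots,m+s-1\}$ with
\[
|\cL_a|+|\cL_{a+1}|\le2s\qquad\text{and}\qquad|\cL_b|+|\cL_{b+1}|\le2s .
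\]
The sets $U_a$ and $V(K)\setminus U_b$ are light, and by Claim~\ref{cl:layers} they have descriptions of length $\cO(\sqrt q)$. It remains to cut the \emph{band} $U_b\setminus U_a$, which has fewer than $2s$ layers.

\medskip\noindent\textbf{Cutting the band.}
For an object $O$ in $K$, fix a breadth-first forest of $K$ grown from $O$, and let $P(v,O)$ be the path from $v$ to $O$ in this forest. This path depends only on $K$, $v$ and $O$. A spanning tree of $G[O]$, together with the paths $P(v,O)$ for $v$ in the cell of $O$, is a spanning tree of that cell. Join these trees by one edge of $K$ for each edge of the breadth-first tree on the cells. We obtain a spanning tree $T$ of $K$, which we root in the cell of $\cL_0$.

Every path of $T$ is covered by two paths that start at the root. So by Lemma~\ref{lem:paths} there are $\cO(1)$ root paths whose removal from $K$ leaves only light components. A root path visits at most one cell of each layer. If it runs from $v$ to $v'$ inside the cell of $O$, then this part of it is contained in
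\[
P(v,O)\cup O\cup P(v',O).
\]
This set lies in the cell of $O$ and is described by the triple $(O,v,v')$. Let $X$ be the union of these sets over all our root paths and all cells of the band that they visit, and let $\cX_1$ be the family of the objects $O$ involved. Then $X$ is described by $\cO(\sqrt q)$ triples, it meets no member of $\cF\setminus\cX_1$, and all components of $G[U_b\setminus(U_a\cup X)]$ are light.

The parts of our partition are $A'$, the components of $G-A'$ other than $K$, the sets $U_a$, $V(K)\setminus U_b$ and $X$, and the components of $G[U_b\setminus(U_a\cup X)]$. Put
\[
\cX=\cX_0\cup\cX_1\cup\cL_a\cup\cL_{a+1}\cup\cL_b\cup\cL_{b+1},
\]
so that $|\cX|=\cO(\sqrt q)$. The members of $\cF\setminus\cX$ avoid $A'$ and $X$, and all other parts are light. This gives the second property. An edge of $G$ between different parts has an end in $A'\cup X$ or in a cell of one of the four layers. Such an end is not in $\bigcup(\cF\setminus\cX)$, which gives the first property. \qed

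\section{Conclusion and Discussions}

We have shown that on $H$-minor-free digraphs the superpolynomial cost of \LOB{} is governed by the leaves that are not forced. Some restriction on the digraph is necessary for this. Given a graph $G$ without isolated vertices, form the digraph on $\{r\}\cup V(G)\cup E(G)$ with arcs from $r$ to every vertex and from every vertex to its incident edges. The forced leaves are the edges, there are no stems, and a set of vertices of $G$ is feasible exactly when it is independent. So on general digraphs the problem is W[1]-hard parameterized by $p+t$. If $G$ is planar, the digraph is $K_6$-minor-free. Hence an exponent $o(\sqrt{p+t})$ in Theorem~\ref{thm:one} would give a $2^{o(\sqrt n)}$ algorithm for \textsc{Planar Independent Set}.

We do not know whether the factor $\log p$ in Theorem~\ref{thm:two} can be removed. For acyclic digraphs it can.

\begin{corollary}
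On acyclic $H$-minor-free digraphs, \LOB{} can be solved in time $2^{\cO(\sqrt p)}+n^{\cO(1)}$.
\end{corollary}
\begin{proof}
In an acyclic digraph all arcs are useful, and $L$ is feasible exactly when every vertex other than $r$ has an in-neighbor outside $L$. Replace every arc $xv$ whose tail is a cut vertex by the arc $rv$. The result is acyclic and $K_{h+1}$-minor-free. The cut vertices become sinks, no candidate does, and the same sets of candidates are feasible. In particular, $r$ is the only possible stem. Now apply Theorem~\ref{thm:one} with the same excess $p$.
\end{proof}

Two further questions seem natural. Can the guarantee $f$ be raised to the minimum number of leaves of an $r$-out-branching? And does \textsc{$k$-Internal Out-Branching}, the second problem of~\cite{DFLRS}, have a subexponential algorithm above the number of vertices that are internal in every $r$-out-branching?

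\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:paths}}

The \emph{torso} of a bag in a tree decomposition is the subgraph induced by the bag, with the intersection with each neighboring bag made into a clique. We use the structure theorem of Robertson and Seymour~\cite{RS}, in the form given in~\cite{DMW}. Every $K_h$-minor-free graph has a tree decomposition in which each torso, after the deletion of $\cO(1)$ \emph{apex} vertices, is a union $G_0\cup G_1\cup\dots\cup G_s$ with $s=\cO(1)$ and the following properties.
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item $G_0$ is embedded in a surface of Euler genus $\cO(1)$. The \emph{vortices} $G_1,\dots,G_s$ are pairwise disjoint.
\item The surface contains disjoint closed discs, one for each vortex, whose interiors avoid $G_0$. The common vertices of $G_0$ and a vortex are the vertices $x_1,x_2,\dots$ on the boundary of its disc, listed in order.
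\item Each vortex has a path decomposition $(B_1,B_2,\dots)$ of width $\cO(1)$, with one bag $B_j\ni x_j$ for each of its boundary vertices.
\end{itemize}

We also use the following fact. It is proved in~\cite{DMW} for breadth-first trees, and we recall the argument to show that any tree will do.

\begin{claim}\label{cl:cotree}
A graph $J$ of Euler genus $g$ with a rooted spanning tree $F$ has a tree decomposition in which each bag is a union of at most $2g+3$ root paths of $F$.
\end{claim}
\begin{proof}
We may assume that $J$ has at least three vertices and, after adding edges, that it is a multigraph triangulating a surface of Euler genus $g$. The duals of the edges outside $F$ connect all faces; choose a spanning tree $F^*$ among them. By Euler's formula, exactly $g$ edges belong to neither tree. Let $R$ be the union of the root paths of their ends. The decomposition tree is $F^*$, and the bag of a face consists of $R$ and the root paths of its three corners.

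Every edge is covered. A vertex $v\notin R$ lies in the bags of the faces that are incident with the subtree of $F$ rooted at $v$. A closed walk around this subtree visits all these faces. It crosses only edges dual to $F^*$, except that it crosses the edge from $v$ to its parent once. So these faces are connected in $F^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Every tree decomposition has a bag whose removal leaves components of at most half the total weight. Let $\beta$ be such a bag in the decomposition above, and let $A$ be the set of apex vertices of its torso. The neighborhood of each component of $G-\beta$ is a clique of the torso.

Let $T\subseteq G-A$ be a tree. If it avoids $\beta$, then it is light and nothing has to be removed. Otherwise root it at a vertex of $\beta$. For every other vertex $v\in\beta\cap V(T)$, let $v^{\uparrow}$ be its nearest proper ancestor in $\beta$. Then $vv^{\uparrow}$ is an edge of the torso. If $v$ is in no vortex, it is an edge of $G_0$.

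We construct a graph $J$ from $G_0$. Delete the vertices that are neither in $T$ nor in a vortex. Inside each disc, add the edges $x_jx_{j+1}$ and a new center adjacent to all the $x_j$. Finally add a vertex $\rho$ adjacent to the centers, and also to the root of $T$ if that root is in no vortex. The last step adds $\cO(1)$ edges, so $J$ has Euler genus $\cO(1)$.

Define a spanning tree $F$ of $J$ with root $\rho$. The neighbors of $\rho$ are its children, each boundary vertex is a child of the center of its disc, and every remaining vertex $v$ is a child of $v^{\uparrow}$. A root path of $F$ contains at most one boundary vertex, and its vertices in $\beta$ outside the vortices lie on one path of $T$.

Take the tree decomposition of $J$ from Claim~\ref{cl:cotree}. In every bag replace each boundary vertex $x_j$ by $B_j$, and then keep only the vertices of $T$. For a vortex vertex $v$, the set $\{x_j: v\in B_j\}$ is connected in $J$. Hence the result is a tree decomposition of the subgraph of the torso induced by $\beta\cap V(T)$. Each of its bags is covered by $\cO(1)$ paths of $T$, where single vertices count as paths.

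Let $C$ be a component of $G[V(T)]-\beta$, and let $N(C)$ be its neighborhood in $G[V(T)]$. This neighborhood is a clique of the torso, so it lies in some bag. Attach a new leaf bag $C\cup N(C)$ to that bag. Doing this for every $C$ gives a tree decomposition of $G[V(T)]$, and the removal of one of its bags leaves only light components. If this is a new bag $C\cup N(C)$, then it is enough to remove $N(C)$, because $C$ is light. So in either case an old bag does the job, and we remove the $\cO(1)$ paths of $T$ that cover it.
\end{proof}

\end{document}
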